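# Tree-valued Fleming–Viot dynamics under rapid adaptation: universality of the Bolthausen–Sznitman genealogy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tree-valued Fleming–Viot dynamics with mutation and additive selection when each mutation adds an independent random effect to fitness. The law of the effects is arbitrary, provided it has bounded support and allows beneficial mutations. The population size tends to infinity, with a mutation rate of the order of its logarithm.

We prove that the fitness distribution is a travelling wave, and compute its speed and shape. If the speed is not zero, the genealogy converges to the Bolthausen–Sznitman coalescent preceded by a delay. The law of the effects enters this limit only through an explicit time scale. The results are uniform in time and so hold in equilibrium. They establish, in this regime, the universality predicted for genealogies of rapidly evolving populations.

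*Keywords:* tree-valued Fleming–Viot dynamics, selection, distribution of fitness effects, travelling wave, Bolthausen–Sznitman coalescent.

## 1. Introduction

Selection changes the genealogy of a population. The tree-valued Fleming–Viot dynamics with mutation and selection (TFVMS) of Depperschmidt, Greven and Pfaffelhuber (2012) describes types and genealogical distances jointly, for a population of constant size. Those authors used it to show that weak additive selection on two alleles shortens distances in the Laplace-transform order. The effect of selection that is not weak was left open.

In large asexual populations many selected mutations segregate at once. Their effects vary in size and sign, and the distribution of these effects is poorly known. A useful theory should therefore depend on it as little as possible. Building on Brunet et al. (2007), Neher and Hallatschek (2013) predicted that the genealogy is generically a Bolthausen–Sznitman coalescent preceded by a delay; see also Desai, Walczak and Fisher (2013) and Fisher (2013). Heuristic theories for general distributions of effects were developed by Good et al. (2012) and Melissa et al. (2022).

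Rigorous results have come from three directions.

First, models with two alleles were treated by expansion in the selection coefficient [Huss and Pfaffelhuber (2020)] and by comparison [Grieshammer (2018)].

Second, the population can be replaced by a branching Brownian motion in which selection is imposed from outside. Berestycki, Berestycki and Schweinsberg (2013) obtained the Bolthausen–Sznitman coalescent for absorption at a barrier. Roberts and Schweinsberg (2021) and Liu and Schweinsberg (2023) found the fitness distribution for a linear branching rate. These works rest on explicit eigenfunctions, and the population does not act back on its own growth rate.

Third, populations of fixed size were studied when all beneficial mutations have the same effect [Yu, Etheridge and Cuthbertson (2010), Durrett and Mayberry (2011)]. The closest result to ours is that of Schweinsberg (2017a, 2017b). He proves convergence to the delayed Bolthausen–Sznitman coalescent for a single effect and rare mutations, on bounded intervals of rescaled time. There the population can be followed one fitness class after another.

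In the present paper we treat the TFVMS with an arbitrary bounded distribution of effects of both signs. There are then no fitness classes and no explicit eigenfunctions. We determine the wave (Theorem 1), the genealogy (Theorem 2) and the evolution of families forward in time (Theorem 3).

Three arguments replace exact computation. On the logarithmic scale, a rigidity theorem shows that the only possible long-time behaviour is a wave of constant speed. A conservation law, which comes from translation in time, then determines the rate at which ancestral lines branch. Finally, a crossing argument shows that reproductive values do not depend on the time at which descendants are counted. This lets us iterate beyond the time for which the mean fitness can be predicted.

## 2. The model

### 2.1. The dynamics

The type of an individual is its fitness $x\in\mathbb R$. The parameters are the resampling rate $\gamma>0$, the mutation rate $\vartheta>0$ and the selection coefficient $\alpha>0$. A mutation changes $x$ to $x+z$, where $z$ has law $\beta$. Throughout we assume that

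$$\beta\text{ has compact support and }\beta((0,\infty))>0. \tag{2.1}$$

We write $\mu_t$ for the type distribution, $m_t$ for its mean and $\sigma_t^2$ for its variance. With $Bf(x)=\int(f(x+z)-f(x))\beta(dz)$, the process

$$\mu_t(f)-\int_0^t\big[\vartheta\mu_s(Bf)+\alpha\mu_s((x-m_s)f)\big]ds$$

is a continuous local martingale with quadratic variation $\gamma\int_0^t\mathrm{Var}_{\mu_s}(f)\,ds$. We start in $\mu_0=\delta_0$.

### 2.2. Genealogies and marks

The fitness function is unbounded, so we recall the construction. For $\alpha=0$, the lookdown construction of Donnelly and Kurtz (1996) gives $(\mu_t)$ together with an infinite sample from each $\mu_t$ and its genealogy. All exponential moments of $\mu_t$ are finite and continuous in $t$.

Selection is added by Girsanov's theorem, as in Dawson (1993) and Theorem 2 of Depperschmidt, Greven and Pfaffelhuber (2012). The density at time $t$ is

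$$\exp\Big(\frac\alpha\gamma\Big(m_t-\vartheta t\!\int\! z\,\beta(dz)\Big)-\frac{\alpha^2}{2\gamma}\int_0^t\sigma_s^2\,ds\Big). \tag{2.2}$$

It is a true martingale; see Remark 4.4.

**Definition 2.1 (Ancestral partitions).** Sample $n$ individuals at time $t$. We let $\Pi_t(u)$ be the partition of $\{1,\dots,n\}$ according to their ancestors at time $t-u$. The genealogical distance $R_{ij}$ is twice the smallest $u$ for which $i$ and $j$ share a block.

At a fixed time we may give the individuals heritable neutral *marks* from a finite set, either at random or according to their type. Marks do not change (2.2). Given the genealogy, marks assigned independently of types are therefore independent for distinct ancestors. We write $(\mathcal F_t)$ for the filtration of the marked type distributions.

### 2.3. Background on the Bolthausen–Sznitman coalescent

In the Bolthausen–Sznitman coalescent $\Pi^{\rm BS}$, any given $j$ out of $b$ blocks merge at rate $(j-2)!(b-j)!/(b-1)!$. Over a time $\Delta$, its blocks are merged according to an independent Poisson–Dirichlet $(e^{-\Delta},0)$ partition [Bolthausen and Sznitman (1998), Pitman (1999)].

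For a probability vector $p$, let $\mathcal K_\Delta(p)$ be the law of $(S_i/\sum_jS_j)_i$. Here the $S_i$ are independent, with $\mathbf E e^{-\lambda S_i}=\exp(-p_i\lambda^{e^{-\Delta}})$. Sampling from such a random vector amounts to drawing a Poisson–Dirichlet $(e^{-\Delta},0)$ partition and marking its blocks independently with law $p$. In particular,

$$\mathbf E|Y-p|^2\le1-e^{-\Delta}\qquad\text{if }Y\text{ has law }\mathcal K_\Delta(p). \tag{2.3}$$

The kernels $\mathcal K_\Delta$ form the transition function of the $\Lambda$-Fleming–Viot process with uniform $\Lambda$ [Bertoin and Le Gall (2000, 2003)].

## 3. Results

We fix $\beta$ and consider a sequence of parameters and observation times $t$ with

$$\frac\vartheta\alpha\to\infty,\qquad \frac\alpha\vartheta\log\frac\alpha\gamma\to\ell\in(0,\infty),\qquad \alpha t\to\infty. \tag{3.1}$$

The ratio $\alpha/\gamma$ plays the role of the population size. There is no upper bound on $t$, so we may in particular let $t\to\infty$ first.

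Put $\varphi(k)=\int e^{kz}\beta(dz)$. By (2.1), there is a unique $\tau>0$ with

$$\frac12\int_0^\tau k^2\varphi''(k)\,dk=\ell. \tag{3.2}$$

### 3.1. The fitness wave

**Theorem 1 (Speed and shape).** *Assume (2.1) and (3.1). Then, in probability and locally uniformly in $s\in\mathbb R$ and $k\ge0$,*

$$\frac\alpha\vartheta\,(m_{t+s/\alpha}-m_t)\to\varphi'(\tau)\,s,$$

$$\frac\alpha\vartheta\log\mu_t\big(e^{k(x-m_t)}\big)\to\begin{cases}\frac12\varphi'(\tau)k^2-\int_0^k(\varphi(j)-1)\,dj,&k\le\tau,\\[2pt] k\,(\tau\varphi'(\tau)-\varphi(\tau)+1)-\ell,&k\ge\tau.\end{cases}$$

The wave thus travels at speed $\vartheta\varphi'(\tau)$, which can have either sign.

### 3.2. Genealogies

**Theorem 2 (Universality of the genealogy).** *Assume (2.1), (3.1) and $\varphi'(\tau)\ne0$. For every sample size, in the sense of finite-dimensional distributions,*

$$\big(\Pi_t(u\tau/\alpha)\big)_{u\ge0}\Longrightarrow\big(\Pi^{\rm BS}((u-1)^+)\big)_{u\ge0}.$$

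**Theorem 3 (Evolution of families).** *Under the assumptions of Theorem 2, mark the individuals at time $t$ independently with law $p$. Let $Y(s)$ be the vector of mark frequencies at time $t+s\tau/\alpha$. The finite-dimensional distributions of $Y$ converge to those of $(\Xi((s-1)^+))_{s\ge0}$. Here $\Xi$ is the $\Lambda$-Fleming–Viot process with uniform $\Lambda$, started in $p$.*

**Remark 3.1 (Scope).** Since $\varphi'$ is strictly increasing, the condition $\varphi'(\tau)\neq0$ excludes at most one value of $\ell$. We make no claim about the genealogy at that value. Unbounded effects, and bounded $\vartheta/\alpha$, are not covered either. The relations between $\tau$, the speed and the population size are those expected from the heuristic theory of Melissa et al. (2022).

### 3.3. Application: Distance between two individuals

**Corollary 3.2 (Pairwise distances).** *Under the assumptions of Theorem 2, $\alpha R_{12}/(2\tau)$ converges in law to $1+E$, where $E$ is standard exponential.*

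This is the case $n=2$ of Theorem 2. Under neutrality, $\gamma R_{12}/2$ has the law of $E$. Selection therefore shortens distances by a factor of order $\gamma/\alpha$, which is exponentially small in $\vartheta/\alpha$.

*Outline of the proofs.* Section 4 contains the basic martingales and bounds that are uniform in time. Theorem 1 is proved in Section 5. Section 6 studies the equation for Laplace transforms in a deterministic environment. Theorems 2 and 3 are proved in Section 7.

## 4. Martingales and a priori bounds

We write "w.h.p." for "with probability tending to one". Constants $C$ may change from line to line.

### 4.1. Rescaling

From now on we measure time in units of $\tau/\alpha$ and types in units of $\vartheta/\alpha$. Put $\varepsilon=\alpha/(\vartheta\tau)$, and let $\nu$ be the law of $\tau z$ under $\beta$. Mutations $x\mapsto x+\varepsilon z$ then occur at rate $\nu(dz)/\varepsilon$, and fitness is $x/\varepsilon$. We denote the mutation generator by $\mathcal A$, and the rescaled resampling rate again by $\gamma$. With $H(k)=\int(e^{kz}-1)\nu(dz)$,

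$$\mathcal Ae^{kx/\varepsilon}=\varepsilon^{-1}H(k)e^{kx/\varepsilon},\qquad -\varepsilon\log\gamma\to L:=\frac12\int_0^1k^2H''(k)\,dk .$$

Set $v=H'(1)$, $x_*=v-H(1)$ and

$$\Psi(k)=\tfrac12vk^2-\int_0^kH\quad(k\le1),\qquad \Psi(k)=kx_*-L\quad(k\ge1).$$

The function $\Psi$ is $C^1$ and convex, and strictly convex on $[0,1]$.

Giving all types a common drift subtracts a linear function from $H$. It changes neither $L$, $x_*$, $\Psi$ nor the genealogy. *In Sections 4.3 and 5 we choose the drift so that $H'(0)=0$. In Sections 6 and 7 there is no drift.*

We move the time origin to the observation time and shift types so that $m_0=0$. A further fixed shift of the origin preserves (3.1).

### 4.2. The unnormalized process

With an independent Brownian motion $W$, which we add to the filtration, put

$$Z_t=\exp\Big(\frac1\varepsilon\int_0^tm_s\,ds+\sqrt\gamma\,W_t-\frac{\gamma t}2\Big)\mu_t,\qquad \rho_t=\gamma|Z_t|,$$

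where $|Z_t|$ is the total mass. Let $Z^i$ be the part of $Z$ with mark $i$, and let

$$\mathcal L=\partial_t+\mathcal A+x/\varepsilon .$$

By Itô's formula, the processes

$$\langle Z^i_t,f_t\rangle-\int^t\langle Z^i_s,\mathcal Lf_s\rangle\,ds \tag{4.1}$$

are continuous local martingales for regular test functions of at most exponential growth. They are orthogonal for different marks, and the quadratic variation is $\int\rho_s\langle Z^i_s,f_s^2\rangle ds$. So $Z$ is a superprocess whose branching rate $\rho$ depends on its own mass. In particular,

$$M^c_t=\langle Z_t,h_{c-t}\rangle,\qquad h_k(x)=\exp\Big(\frac1\varepsilon\Big[kx+\int_0^kH\Big]\Big),$$

is a nonnegative local martingale with $M_c^c=|Z_c|$. The same holds for its parts $M^{c,i}$.

**Lemma 4.1 (Subsolutions along a path).** *Let $k(\cdot)$ be Lipschitz on a compact time interval, and let*

$$\dot\xi=H'(k),\qquad \dot S=\xi-kH'(k)+H(k). \tag{4.2}$$

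*For $\eta>0$ and small $\varepsilon$ there is a test function $g$ with $\mathcal Lg\ge g$ and*

$$e^{-(S+\eta)/\varepsilon}\mathbf 1_{\{x\ge\xi+\eta\}}\le g\le e^{-(S-\eta)/\varepsilon}\mathbf 1_{\{x\ge\xi-\eta\}}.$$

*Proof.* Let $\omega(w)=((1-w^2)^+)^3$, $w=(x-\xi)/\eta'$, $\Phi=[k(x-\xi)-S]/\varepsilon$ and $g_0=e^\Phi\omega(w)$. By (4.2),

$$\varepsilon\mathcal Lg_0=(1+\dot k)(x-\xi)g_0+e^\Phi\!\int e^{kz}\Big[\omega\Big(w+\frac{\varepsilon z}{\eta'}\Big)-\omega(w)-\frac{\varepsilon z}{\eta'}\omega'(w)\Big]\nu(dz).$$

For $|w|\ge1/2$ the bracket is nonnegative by convexity. Elsewhere it is at least $-C(\varepsilon/\eta')^2\omega(w)$. Hence $\mathcal Lg_0\ge-C\eta'g_0/\varepsilon$ for small $\varepsilon$.

The same inequality holds for $\int_{-\infty}^xg_0$, because the potential $x/\varepsilon$ is increasing. Multiply this function by $e^{(1+C\eta'/\varepsilon)t}$ and choose $\eta'$ small. ∎

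### 4.3. The distance from the mean to the edge

For $k>0$ let $\mu_t^k$ be the probability measure proportional to $e^{kx/\varepsilon}\mu_t$, and put

$$\psi_t(k)=\varepsilon\log\mu_t(e^{kx/\varepsilon}),\qquad e_t^k=\psi_t(k)/k,\qquad D^k_t=e^k_t-m_t,$$

$$Q^k_t=\gamma\,\mathrm{Var}_{\mu_t}(d\mu_t^k/d\mu_t).$$

The quantity $D^k_t$ is nonnegative and increasing in $k$. Itô's formula gives

$$d\psi(k)=\Big(\mu^k(x)-m+H(k)-\frac\varepsilon2Q^k\Big)dt+\varepsilon\,dN^k,\qquad dm=\frac{\sigma^2}\varepsilon\,dt+dN, \tag{4.3}$$

with $d[N^k]=Q^kdt$ and $d[N]=\gamma\sigma^2dt$.

The next lemma says that mass which stays ahead of the mean must grow.

**Lemma 4.2 (Takeoff).** *Fix $\eta>0$ and let $\varepsilon$ be small. At a stopping time, which we call $0$, choose $x_0$, $G\ge\eta$ and $\Delta,K>0$. Put $\lambda=G/(2\varepsilon)$. With probability at least $1-e^{-K}$ the following holds for all $k\ge1$ and $t\ge\Delta$. If $m\le x_0-G$ on $[0,t]$ and $e^k\ge x_0+2\eta$ on $[0,\Delta]$, then*

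$$\frac\lambda2\,e^{-\lambda(t-\Delta)/2}\,\frac{\mu_t([x_0,\infty))}\gamma\ \ge\ \frac{\lambda^2\Delta^2}{16\int_0^\Delta(Q^k+\gamma)\,ds}-K .$$

*Proof.* Let $f$ increase smoothly from $0$ at $x_0$ to $1$ at $x_0+\eta$, and be convex where $f\le1/2$. Then $\mathcal Af\ge-C\varepsilon f$. As long as $m\le x_0-G$, the process $z=\mu(f)/\gamma$ has drift at least $\lambda z$ and variance rate at most $z$. With $\lambda_t=\frac\lambda2e^{-\lambda(t-\Delta)^+/2}$, it follows that

$$\exp\Big(-\lambda_tz_t+\frac{\lambda^2}4\int_0^{t\wedge\Delta}z_s\,ds\Big)$$

is a supermartingale. So its exponent stays below $K$ with probability at least $1-e^{-K}$.

If $e^k_s\ge x_0+2\eta$, then $\mu^k_s([x_0+\eta,\infty))\ge1/2$. By the Cauchy–Schwarz inequality, $z_s\ge1/(4(Q^k_s+\gamma))$. A second application of it bounds $\int_0^\Delta z_s\,ds$ from below as required. ∎

**Proposition 4.3 (Uniform bounds).** *For every $k>0$ there is $C_k$ such that the following hold w.h.p. on every fixed time interval.*

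1. *$D^k_t\le C_k$.*
2. *$m$ is nondecreasing up to $o(1)$, and $m_{t+1}-m_t\le C$ with $C$ independent of the interval.*
3. *$\varepsilon\int Q^kdt\le C$, and $\psi_t(k)-\psi_r(k)\le C(t-r)+o(1)$ uniformly in $r<t$.*

*Proof.* For (1) we may take $k\ge1$, and we drop the superscript.

*Step 1: A basic inequality.* The relative entropy of $\mu^k$ with respect to $\mu$ is $k(\mu^k(x)-e)/\varepsilon$. By Jensen's inequality it is at most $\log(1+Q/\gamma)$. Hence $\mu^k(x)\le e+C+\varepsilon Q/4$.

Start at a stopping time, called $0$, and let $K\ge1$. By (4.3) and the exponential martingale inequality, outside an event of probability $2e^{-K/(4\varepsilon)}$ we have, for all $t\ge0$,

$$m_t\ge m_0-K,\qquad k(e_t-e_0)+\frac\varepsilon8\int_0^tQ\,ds\le\int_0^t(D+C)\,ds+K. \tag{4.4}$$

Since $D_t\le D_0+K+e_t-e_0$, Gronwall's lemma gives

$$e_t-e_0\le C(K+D_0t),\qquad t\le1. \tag{4.5}$$

*Step 2: Descent.* Let $D_0=d$. Put $K=40(L+1)+8\varepsilon\log d$, so that $e^{-K/(4\varepsilon)}\le\gamma^{10}d^{-2}$. Put $\Delta=bK/d$. We first choose $b$ large and then $d_0$ large, and claim the following for $d\ge d_0$:

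> Outside an event of probability $3\gamma^{10}d^{-2}$, the process $D$ reaches $d-1$ within time $2\Delta\le1$.

Suppose that (4.4) holds and $D>d-1$ on $[0,2\Delta]$. On this interval $e_0-K-1\le e_t\le e_0+CbK$. With $x_0=e_0-K-3$ we get $m_t\le x_0-d/2$. Moreover, (4.4) gives $\varepsilon\int_0^\Delta Q\le CbK$, with $C$ independent of $b$.

Apply Lemma 4.2 with $\eta=1$, $G=d/2$, $t=2\Delta$ and $K/\varepsilon$ in place of $K$. The right-hand side is at least $(b/C-1)K/\varepsilon$, which exceeds $1/\varepsilon$. The left-hand side is at most $d\,e^{-bK/(8\varepsilon)}/(8\varepsilon\gamma)$, which is less than $1/\varepsilon$. This proves the claim.

Iterating, $D$ descends from $d$ to below $d_0$ within time $C(\log d)^2$, except with probability $C\gamma^{10}$. After that we alternate between waiting one unit of time and descending again. By (4.5), $D$ then stays below a constant for a time $2\gamma^{-3}$, except with probability $C\gamma^7$.

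*Step 3: A crude bound at all times.* Let $j=2/\gamma$ and $\chi^2=Q^j/\gamma$. Convexity of $\psi$ and the Cauchy–Schwarz inequality give $D^j\le\mu^j(x)-m\le\sigma\chi$. Also $\varepsilon\gamma\chi^2/2+j\sigma^2/\varepsilon\ge2\sigma\chi$. By (4.3), the drift of $jD^j$ is therefore at most $H(j)-D^j$.

The population starts with $D^j=0$, so $\mathbf ED^j_t\le H(j)\le e^{C/\gamma}$ at all times. At any given time we thus have $\log D\le C/\gamma$ w.h.p. Now apply Step 2 from time $-\gamma^{-3}$, or from the start of the population if that is later. The descent takes time $O(\gamma^{-2})$, and (1) follows.

*Step 4: Consequences.* The upper bound in (2) follows from (1), (4.5) and $m\le e$. By (4.3), $m$ is a time change of $u\mapsto u+\sqrt{\gamma\varepsilon}\,B_u$ for a Brownian motion $B$. This gives the rest of (2).

Finally, $\mu^k(x)-m\le\psi(k+1)-\psi(k)-m\le(k+1)D^{k+1}$, and $\psi(k)$ is bounded. So (4.3) forces $\varepsilon\int Q^k\le C$. Then $\varepsilon N^k\to0$ uniformly, and (3) follows. ∎

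**Remark 4.4 (Nonexplosion).** Step 1 also applies to the process stopped when $\int\sigma^2$ reaches a given level. Letting $K\to\infty$, it bounds $m$ in probability on finite time intervals, uniformly in that level. By (4.3), it then bounds $\int\sigma^2$. Hence (2.2) is a martingale.

## 5. The macroscopic limit

Put $A^\varepsilon(t)=\varepsilon\log|Z_t|$ and

$$\mathcal R^\varepsilon=\{(t,x,w):Z_t([x,\infty))\ge e^{w/\varepsilon}\}.$$

By Proposition 4.3, $A^\varepsilon$ is tight for locally uniform convergence. The closed subsets of $\mathbb R^3$ form a compact space under Kuratowski convergence. So along a subsequence, and on a suitable probability space, $(A^\varepsilon,\mathcal R^\varepsilon)\to(A,\mathcal R)$ almost surely. We use countably many events that hold w.h.p., and may assume that each holds eventually.

The function $A$ is convex. Its right derivative $A'$ is the limit of $m$ at continuity points, and $A'(t+1)-A'(t)\le C$.

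The points of $\mathcal R$ are called *occupied*. The *forecast* of a point $P=(t,x,w)$ is

$$V_P(c)=w+(c-t)x+\int_0^{c-t}H,\qquad c\ge t.$$

A *flight aimed at $c$* is a path $(t,\xi(t),S(t))$ that solves (4.2) with $k(t)=c-t$. Along it, $V(c)$ and $V'(c)=\xi+H(c-t)$ are constant. We call a flight *viable* on a time interval if $S>A-L$ there. Constraints of this kind are familiar from Evans and Souganidis (1989) and Berestycki et al. (2015). Here the constraint depends on the unknown $A$.

**Proposition 5.1 (Occupied points).** *Almost surely the following hold.*

1. *Decreasing $x$ or $w$ preserves occupancy. Occupied points satisfy $w\le A(t)$, and $(t,A'(t),A(t))$ is occupied.*
2. *A viable flight that starts at an occupied point ends at an occupied point.*
3. *If $P=(t,x,w)$ is occupied and $s<t$, there is an occupied point $P'$ at time $s$ with $V_{P'}\ge V_P$ on $[t,\infty)$. We call it a parent of $P$.*
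4. *If $(t,x,w)$ is occupied and $x'<x$, then $(t,x',w')$ is occupied for some $w'>A(t)-L$.*

*Proof.* Normalizing $Z$ at another time maps $(t,x,w)$ to $(t,x-x_0,w-w_0-x_0t)$ and affects none of the assertions. So on each bounded interval we may normalize at its left end, and then (4.1) applies.

(1) The bound on $D^1$ gives $\mu_t([m_t-\eta,\infty))\ge c_\eta>0$. The rest follows from the definitions and the closedness of $\mathcal R$.

(2) Approximate the flight from below by a viable flight with rational parameters on a slightly larger interval. Let $g$ be the function of Lemma 4.1 for it, with small $\eta$. Viability gives $\rho g\le1$, so $e^{-\langle Z,g\rangle}$ is a supermartingale up to the first time this inequality fails. Occupancy of the starting point gives a time at which $\langle Z,g\rangle\ge1/\varepsilon$. W.h.p., $\langle Z,g\rangle\ge1$ from the first such time on. This gives occupancy of the endpoint.

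(3) Let $s$ be rational. At time $s$, mark the individuals according to a partition of $[-R,R)$ into intervals of length $\eta$, together with the two remaining half-lines. For each mark $i$ and rational $c$, w.h.p. $\sup_{r\in[s,c]}M_r^{c,i}\le M_s^{c,i}/\varepsilon$.

Along a subsequence, one mark carries a fixed fraction of the mass that makes $P$ occupied. For this mark,

$$V_P(c)\le\liminf\varepsilon\log M_s^{c,i}\qquad\text{for all rational }c>t.$$

For large $R$, Proposition 4.3(1) excludes the half-lines. For an interval with left end $x'$, we obtain an occupied point $P'=(s,x',w')$ with $V_P(c)\le V_{P'}(c)+(c-s)\eta$. These points stay in a bounded set. We may therefore let $\eta\to0$, and then pass to arbitrary $s$.

(4) By (1) we may assume $x'>A'(t)$. Choose rationals $x_0$ and $\eta$ with $x'<x_0<x-4\eta$. For large $k$, occupancy gives $e^k\ge x-\eta$ at times tending to $t$. By Proposition 4.3(3), $e^k\ge x_0+2\eta$ on a short rational interval $[s,s+\Delta]$ with $s+\Delta<t$. Also $m\le x'$ on $[s,t]$.

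Apply Lemma 4.2 with $K=\varepsilon^{-1/2}$, decreasing $\eta$ if necessary. Since $\varepsilon\int Q^k\le C$, the right-hand side is at least of order $1/\varepsilon$. Hence $\mu_t([x_0,\infty))\ge\gamma e^{c/\varepsilon}$ for some $c>0$. ∎

By (4), whenever $(t,x,w)$ is occupied, so is $(t,x,A(t)-L)$. We may therefore choose parents with $w\ge A(s)-L$. By the bound on $D^1$, occupied points also satisfy $x\le A'(t)+C$.

Now let $A$ be differentiable at $c$. Let $P(t)=(t,\Gamma(t),\Sigma(t))$ be the flight aimed at $c$ that ends in $(c,A'(c),A(c))$. With $k=c-t$,

$$\Gamma(t)=A'(c)-H(k),\qquad \Sigma(t)=A(c)-k\Gamma(t)-\int_0^kH,\qquad \dot\Sigma(t)=A'(c)-kH'(k).$$

**Lemma 5.2 (The ancestors of the bulk).** *There is $r\in[c-C,c)$ with the following properties.*

1. *The flight $P(\cdot)$ is occupied on $[r,c]$ and viable on $(r,c]$. Moreover, $\Sigma(r)=A(r)-L$ and $\dot\Sigma(r)=A'(r)$.*
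2. *Every occupied point $P=(r,x,w)$ satisfies $x\le\Gamma(r)$ and $V_P(c)\le A(c)$.*
3. *We have $A\le V_{P(r)}$ on $[c,\infty)$. For $t\in(r,c)$, we have $A\ge V_{P(t)}$ near $c$.*

*Proof.* (1) Let $r\le c$ be minimal such that $P(\cdot)$ is occupied and viable on $(r,c]$. Then $P(r)$ is occupied. Since $\Sigma\le A$ on $[r,c]$ and $H$ grows exponentially, $c-r\le C$.

Suppose that $\Sigma(r)>A(r)-L$ or $\dot\Sigma(r)>A'(r)$. Let $P'=(s,x,w)$ be a parent of $P(r)$, with $s\uparrow r$. Comparing forecasts at $r$ gives $w\ge\Sigma(r)-o(1)$. Comparing them at large times gives $x\ge\Gamma(r)-o(1)$. For $c'$ near $c$, the flight from $P'$ aimed at $c'$ therefore satisfies $S\ge\Sigma-o(1)$ and $\dot S\ge\dot\Sigma-o(1)$.

In the first case this flight is viable. In the second case, $S-A$ increases up to a fixed time after $r$. So the flight becomes viable once we move its starting point slightly to the left and use Proposition 5.1(4). In both cases $V_{P'}\le A$ near $c$.

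On the other hand, $V_{P'}(c)\ge V_{P(r)}(c)=A(c)$. Hence $V_{P'}$ is tangent to $A$ at $c$, which means $P'=P(s)$. If $\Sigma(r)>A(r)-L$, this contradicts the minimality of $r$. Otherwise it gives $w=\Sigma(s)<A(s)-L$, contrary to the choice of the parent.

Thus $\Sigma(r)=A(r)-L$ and $\dot\Sigma(r)\le A'(r)$. In particular $r<c$, and viability on $(r,c]$ gives $\dot\Sigma(r)\ge A'(r)$.

(2) If $x>\Gamma(r)$, then $(r,\Gamma(r),w')$ is occupied for some $w'>\Sigma(r)$. The flight from this point is viable and ends above $A(c)$, which is impossible. So $x\le\Gamma(r)$. The flight from $P$ aimed at $c$ satisfies

$$S(t)-\Sigma(t)=V_P(c)-A(c)+(c-t)(\Gamma(r)-x).$$

If $V_P(c)>A(c)$, it is again viable and ends above $A(c)$.

(3) By (2), $V_P\le V_{P(r)}$ on $[c,\infty)$ for all occupied $P$ at time $r$. Apply this to a parent of $(c',A'(c'),A(c'))$. For the second claim, note that flights from $P(t)$ aimed near $c$ are viable. ∎

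**Proposition 5.3 (Rigidity).** *$A(t)=vt^2/2$ for all $t\in\mathbb R$.*

*Proof.* Write $k=k(c)=c-r$. Lemma 5.2(3) gives $A(c+h)\le A(c)+hA'(c)+Ch^2$ for $0\le h\le1$ and almost every $c$. Since $A$ is convex, $A'$ is Lipschitz. Where $A''(c)$ exists, the two bounds in Lemma 5.2(3) give $A''(c)=H'(k)$.

The two equations in Lemma 5.2(1) yield

$$A(c)-A(r)-kA'(r)=k^2H'(k)-kH(k)+\int_0^kH-L .$$

Subtracting $k^2H'(k)/2$ and using the definition of $L$, we get

$$\int_0^k(k-u)\big[A''(r+u)-A''(c)\big]\,du=\frac12\int_1^kj^2H''(j)\,dj .$$

The function $k(\cdot)$ is bounded and $H'$ is strictly increasing. Let $k(c)$ approach its essential supremum over $\mathbb R$. The left-hand side is then at most $o(1)$, so this supremum is at most $1$. In the same way, the essential infimum is at least $1$. Hence $A''=H'(1)=v$. The normalization gives $A(0)=A'(0)=0$. ∎

*Proof of Theorem 1.* We show that, in probability and locally uniformly in $t\in\mathbb R$ and $k\ge0$,

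$$m_t\to vt,\qquad \varepsilon\log|Z_t|\to vt^2/2,\qquad \psi_t(k)\to kvt+\Psi(k). \tag{5.1}$$

Undoing the scaling then gives the theorem. The first two limits follow from Propositions 5.3 and 4.3(2).

Lemma 5.2 now holds for every $c$, with $r=c-1$. By its part (2) and Proposition 5.1(3), every occupied point $P=(t,x,w)$ has $x\le vt+x_*$ and $V_P(t+k)\le A(t+k)$ for $0\le k\le1$. Hence

$$w+kx\le A(t)+kvt+\Psi(k)\qquad\text{for all }k\ge0.$$

Equality holds at the point $P(t)$ of the flight aimed at $t+(k\wedge1)$.

Cover a large range of types by short intervals, and control the remainder by Proposition 4.3(1). This gives the upper bound on $\psi_t(k)$, uniformly in $t$. The case of equality gives the lower bound along some times tending to any given $t$. Proposition 4.3(3) makes it uniform in $t$. Uniformity in $k$ follows from convexity. ∎

## 6. The Laplace equation

From here on there is no added drift, and $v\ne0$. In this section the environment is deterministic. It is a smooth function $\bar\rho>0$ on $[0,1/2]$ such that, uniformly in $t$,

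$$\varepsilon\log\bar\rho_t\to vt^2/2-L,\qquad \bar m_t:=\varepsilon\,\partial_t\log\bar\rho_t\to vt. \tag{6.1}$$

### 6.1. The equation and its spine

Fix a *horizon* $c\in(5/4,3/2)$ and put $k_t=1\wedge(c-t)$. Let $(\xi,S)$ be the solution of (4.2) with $\xi_t=vt+x_*$ and $S_t=vt^2/2-L$ for $t\le c-1$. After time $c-1$ it is the flight of Lemma 5.2, so $S_t>vt^2/2-L$ there. With $y=x-\xi_t$, set

$$\bar u(t,x)=\exp\big((k_ty-S_t)/\varepsilon\big).$$

Then $\mathcal L\bar u=\varepsilon^{-1}y\,\mathbf 1_{\{t<c-1\}}\bar u$. For $t\ge c-1$ we have $\bar u=h_{c-t}\,e^{-vc^2/(2\varepsilon)}$.

For $a\in\mathbb R$, let $u=u^a$ solve

$$\mathcal Lu=Uu,\qquad U=\tfrac12\bar\rho u,\qquad u(\tfrac12,\cdot)=e^a\bar u(\tfrac12,\cdot). \tag{6.2}$$

Existence, comparison and differentiability in the parameters follow from the Feynman–Kac formula, in the class of functions of at most exponential growth. By comparison, for $b,z\ge0$,

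$$u^a\le u^{a+b}\le e^bu^a,\qquad u(t,x)\le u(t,x+\varepsilon z)\le e^{cz}u(t,x). \tag{6.3}$$

If $\varepsilon a\to0$, then moreover

$$u\le e^{o(1)/\varepsilon}\,\bar u,\qquad U\le(\tfrac12-t)^{-1}+\varepsilon^{-1}(C+|x|). \tag{6.4}$$

Indeed, both right-hand sides define supersolutions. For the first, use $s\le e^s/2$. For the second, compare first with truncated terminal values.

A sequence $(t,x,a)$ is called a *front point* if $\limsup t<c-1$, $y\to0$ and $\varepsilon a\to0$. Statements that hold for all front points hold uniformly on shrinking neighbourhoods of the front.

Apply Lemma 4.1 to the path $\xi$, shifted slightly to the left and with $S$ slightly increased. This gives a subsolution of (6.2), and therefore

$$u(t,x)\ge e^{-o(1)/\varepsilon}\,\bar u(t,x)\qquad\text{at front points.} \tag{6.5}$$

The *spine* $X$ starts at $(t,x)$. At time $r$ it jumps by $\varepsilon z$ at rate $\varepsilon^{-1}\pi(z)\nu(dz)$, where

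$$\pi(z)=u(r,X_r+\varepsilon z)/u(r,X_r).$$

By (6.3), $\pi$ is bounded above and below. The generator $\mathcal G$ of the spine satisfies $\mathcal L(uf)=u\,(\partial_t+\mathcal G+U)f$. Put

$$I_r=\int_t^rU(s,X_s)\,ds,\qquad \Theta(r)=\mathbf Ee^{-I_r}.$$

One may think of $\Theta(r)$ as the probability that an ancestral line has not branched by time $r$. Differentiating (6.2) gives $\mathcal L\partial_au=2U\partial_au$ and $\mathcal L\partial_xu=2U\partial_xu-u/\varepsilon$. Hence

$$\theta:=\partial_a\log u=\Theta(\tfrac12),\qquad q:=\varepsilon\,\partial_x\log u=\int_t^{1/2}\Theta(r)\,dr+(c-\tfrac12)\,\theta. \tag{6.6}$$

Finally, we define

$$\theta_t^*=e^{-(c-1-t)},\qquad \kappa=\kappa(t,x,a)=\theta/\theta^*_t .$$

### 6.2. Ancestral lines branch at rate one

**Lemma 6.1 (The first branching).** *At a front point, $\sup_r|X_r-\xi_r|\to0$ in probability. Moreover, for fixed small $h>0$,*

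$$\Theta(t+h)=\kappa e^{-h}+o(1),\qquad q=\kappa+o(1),\qquad \kappa\le1+o(1).$$

*Proof. Step 1: The path of the spine.* Let $f=(\bar u/u)^{1/2}$ and $\mathfrak h=\int(e^{k_rz/2}-\pi(z)^{1/2})^2\nu(dz)$. A direct computation gives

$$(\partial_t+\mathcal G)f=\frac f{2\varepsilon}\big(y\mathbf 1_{\{r<c-1\}}-\varepsilon U-\mathfrak h\big).$$

Apply the maximal inequality to the associated positive local martingale, and use (6.5). W.h.p., for all $r$,

$$\varepsilon\log\frac{\bar u}u(r,X_r)+\int_t^r\big(\mathfrak h+\varepsilon U-y\mathbf 1_{\{s<c-1\}}\big)\,ds\le o(1).$$

By (6.4), the first term is at least $-o(1)$. For $r\le c-1$ it is at least $y^+-o(1)$. Gronwall's lemma gives $\sup_{r\le c-1}y^+\to0$, and then

$$\int_t^{1/2}(\mathfrak h+\varepsilon U)\,ds\to0\qquad\text{in probability.} \tag{6.7}$$

The drift $\int z\pi(z)\nu(dz)$ of $X$ differs from $\dot\xi=H'(k_r)$ by at most $C\sqrt{\mathfrak h}$. The martingale part of $X$ has variance $O(\varepsilon)$. This proves the first claim.

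*Step 2: A conservation law.* Let

$$\mathcal E=-\varepsilon\,\partial_t\log u=x+\int(\pi(z)-1)\,\nu(dz)-\varepsilon U .$$

Differentiating (6.2) in time gives $(\partial_t+\mathcal G)\mathcal E=U(\mathcal E-\bar m)$. By (6.4), $|\mathcal E|\le C(1+|x|)$ away from time $1/2$. Therefore

$$\mathbf E\big[e^{-I_r}\mathcal E(r,X_r)\big]-\int_t^r\bar m_s\,d\Theta(s)$$

does not depend on $r<1/2$.

By Step 1, $\mathcal E(r,X_r)\to\xi_r+H(k_r)=v(r+k_r)$ in $L^1(dr\otimes\mathbf P)$, locally on $[t,1/2)$. Pass to a subsequence along which $t$ and the monotone functions $\Theta$ converge. In the limit, $v(r+k_r)\Theta(r)-v\int^rs\,d\Theta(s)$ is constant. Since $v\neq0$,

$$k_r\,d\Theta+(1+\dot k_r)\,\Theta\,dr=0\qquad\text{on }(t,\tfrac12).$$

So the limit is a constant multiple of $\exp(t-r\wedge(c-1))$, and the constant is at most $1$.

Near time $1/2$, $U(r,X_r)$ is w.h.p. exponentially small, by (6.4) and Step 1. Hence the formula for the limit extends to $r=1/2$, and the constant is $\lim\kappa$. Inserting it in (6.6) gives $q-\kappa\to0$. ∎

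We call a front point *regular* if $\kappa\to1$. Other front points lie so far ahead that the line may branch immediately.

**Lemma 6.2 (Harnack inequality).** *At a front point, uniformly for $|z|,|b|\le K$,*

$$1-\kappa(t,x+\varepsilon z,a+b)\le C_K\,(1-\kappa(t,x,a))+o(1).$$

*For $b\ge0$ we have $u^{a+b}/u^a\le e^{\theta_t^*b}+o(1)$. At a regular point, $u^{a+b}/u^a=e^{\theta^*_tb}+o(1)$ for all $b$.*

*Proof.* Let $\tilde u(r,x)=u^{a+b}(r,x+\varepsilon z)$ and $R=\tilde u/u$. By (6.3), $1/C\le R\le C$. Up to time $r$, the spine of $\tilde u$ has density

$$\frac{R(r,X_r)}{R(t,x)}\exp\big(z(r-t)+I_r-\tilde I_r\big)\le Ce^{I_r}$$

with respect to the spine of $u$, and $\tilde I_r\le CI_r$. Stopping when $I$ reaches $1$, we obtain

$$1-\tilde\Theta(t+h)\le C\,\tilde{\mathbf E}[I_{t+h}\wedge1]\le C\,\mathbf E[I_{t+h}\wedge1]\le C\,(1-\Theta(t+h)).$$

Apply Lemma 6.1 and let $h\to0$. The other claims follow by integrating $\partial_a\log u=\kappa\theta_t^*$. ∎

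### 6.3. The horizon is forgotten

The next proof compares two spines at the time they cross, in the spirit of Karlin and McGregor (1959).

**Lemma 6.3 (Comparison of two horizons).** *Let $u_1,u_2$ solve (6.2) in the same environment, for horizons $c_1,c_2$ and parameters $a_1,a_2$. Put $R=u_1/u_2$. Let $x<x'$ give front points at time $t$ for both solutions. Assume that $x'$ is regular for $u_1$ and that $\liminf R(t,x')>0$. Then*

$$\liminf\frac{R(t,x)}{R(t,x')}\ge1 .$$

*Proof.* Fix a small $h>0$.

*Step 1: Every spine feels the front.* We show that, at any front point,

$$\lim_{b\to\infty}\limsup_{\varepsilon\to0}\mathbf P(I_{t+h}\le e^{-b})=0. \tag{6.8}$$

The process $e^{-I_r}\theta(r,X_r)$ is a martingale, so $\mathbf E[e^{-I_{t+h}}\kappa(t+h,X_{t+h})]=\kappa e^{-h}$. By Lemma 6.1, $\mathbf Ee^{-I_{t+h}}$ has the same value up to $o(1)$, and w.h.p. $\kappa(t+h,X_{t+h})\le1+o(1)$. Hence, on $\{I_{t+h}\le1\}$, the point $X_{t+h}$ is regular in probability.

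Let $F=u^{a+b}/u^a\in[1,e^b]$. Then $(\partial_t+\mathcal G)F=U(F-1)F$, and so

$$F(t,x)\ge\mathbf E\big[F(t+h,X_{t+h})\exp(-e^bI_{t+h})\big].$$

By Lemma 6.2, the probability in (6.8) is at most $\exp(1-b(\theta^*_{t+h}-\theta^*_t))+o(1)$. This proves (6.8).

*Step 2: Two spines cross.* Increase $a_1$ by a constant. By Lemma 6.2, $x'$ stays regular and $R(t,x)/R(t,x')$ does not increase, up to a factor $1+o(1)$. We may therefore assume $R(t,x')\ge K$, with $K$ as large as we like.

Let $X$ be the spine of $u_2$ from $x$, and $X'$ an independent spine of $u_1$ from $x'$. Then

$$R(r,X_r)\,e^{\int_t^r(U_2-U_1)(s,X_s)ds}\quad\text{and}\quad R(r,X'_r)^{-1}e^{\int_t^r(U_1-U_2)(s,X_s')ds}$$

are independent positive local martingales. Let $\zeta$ be the first time with $X\ge X'$, and put $J_r=\int_t^rU_2(s,X_s')\,ds$. Since $U_1$ is increasing in space, optional stopping of the product gives

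$$\frac{R(t,x)}{R(t,x')}\ge\mathbf E\Big[\frac{R(\zeta,X_\zeta)}{R(\zeta,X'_\zeta)}\,e^{-J_{t+h}};\ \zeta\le t+h\Big]. \tag{6.9}$$

The process $R(r,X_r')^{-1}e^{-J_r}+1-e^{-J_r}$ is also a nonnegative local martingale. Hence $\mathbf E[1-e^{-J_{t+h}}]\le1/K$.

On $\{\zeta>t+h\}$ we have $\int_t^{t+h}U_2(s,X_s)\,ds\le J_{t+h}$, because $U_2$ is increasing in space. By (6.8), this event is unlikely for large $K$. So, with probability close to $1$, we have $\zeta\le t+h$ and $J_{t+h}\le K^{-1/2}$.

*Step 3: The overshoot.* Along $X'$, the martingale $e^{-I_r}\theta_1$ starts at $\theta_t^*+o(1)$, where $\theta^*$ refers to $c_1$. While $X'$ stays near the front, it is bounded by $\theta^*_{t+h}+o(1)$. By the maximal inequality, $\kappa_1(r,X_r')\ge1-\sqrt h$ on $[t,t+h]$ with probability at least $1-\sqrt h-o(1)$.

The interval $[X'_\zeta,X_\zeta]$ has length at most $C\varepsilon$. On it, Lemmas 6.1 and 6.2 give $q_1\ge1-C\sqrt h-o(1)$ and $q_2\le1+o(1)$. The ratio inside (6.9) is therefore at least $e^{-C\sqrt h}-o(1)$. Let $\varepsilon\to0$, then $K\to\infty$, then $h\to0$. ∎

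## 7. Proofs of Theorems 2 and 3

### 7.1. Predicting the environment

We use the $\mathcal F_0$-measurable environment

$$\bar\rho_t=\gamma M_0^t,\qquad 0\le t\le\tfrac12 .$$

Here $\bar m_t=\psi_0'(t)+H(t)$. So (6.1) holds in probability, by (5.1) and the convexity of $\psi_0$.

**Lemma 7.1 (Prediction).** *There is $\eta>0$ such that w.h.p.*

$$\sup_{t\le1/2}|\rho_t/\bar\rho_t-1|\le e^{-\eta/\varepsilon}. \tag{7.1}$$

*For $c\in(5/4,3/2)$ and marks given before time $1/2$, we have $(|Z_c^i|-M^{c,i}_{1/2})/M^c_{1/2}\to0$ in probability.*

*Proof.* With $k=c-t$, the variance rate of $\log M^c$ is

$$Q_t^k+\gamma=\exp\big([\Psi(2k)-2\Psi(k)-L+o(1)]/\varepsilon\big).$$

The expression $\Psi(2k)-2\Psi(k)-L$ is nondecreasing in $k$. For $1/2\le k<1$ it equals $2(kx_*-L-\Psi(k))$, which is negative by strict convexity. So, after stopping when (5.1) fails, the variance rate is exponentially small, locally uniformly in $k<1$. The second claim follows, since $[M^{c,i}]\le[M^c]$.

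For small $\eta$, Gaussian tail bounds give $|\log M^c_c-\log M_0^c|\le e^{-2\eta/\varepsilon}$ w.h.p., simultaneously for all $c$ in a grid of $[0,1/2]$ with mesh $e^{-2\eta/\varepsilon}$. Both $\log M_0^c$ and $\log|Z_c|-\sqrt\gamma W_c$ are $O(1/\varepsilon)$-Lipschitz in $c$. This gives (7.1). ∎

Let $\delta\to0$ slowly. We stop all processes when (7.1) fails, or when an error in (5.1) or (6.1) exceeds $\delta^2$, for $k\le3$. W.h.p. this does not happen before time $3/2$.

For $t\le c-1$, (5.1) gives

$$\varepsilon\log\langle Z_t,\bar u\,e^{jy/\varepsilon}\rangle=\Psi(1+j)-(1+j)x_*+L+o(1).$$

The limit vanishes for $j\ge0$ and is $O(j^2)$ for $j<0$. So for each $\eta>0$ there is $c_\eta>0$ with

$$\langle Z_t,\bar u\,(1+|y|)\mathbf 1_{\{|y|>\eta\}}\rangle\le e^{-c_\eta/\varepsilon}. \tag{7.2}$$

By (6.4), this means that $u_tZ_t$ lives on front points. In the same way, for all $t\le1/2$,

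$$\langle Z_t,(\bar u+\bar\rho\bar u^2)(1+|y|)\rangle\le e^{o(1)/\varepsilon}. \tag{7.3}$$

Put $\Lambda_t(a)=\langle Z_t,u^a_t\rangle$. The drift of $e^{-\Lambda}$ is $e^{-\Lambda}(\rho/\bar\rho-1)\langle Z,Uu\rangle$. By (6.4), (7.1) and (7.3), it is exponentially small for $|a|\le2\delta/\varepsilon$.

The same argument works with a different parameter for each mark. For $\mathcal F_s$-measurable $a_i$ in this range, we obtain, with an error that tends to zero in probability,

$$\mathbf E\Big[\exp\Big(-\sum_ie^{a_i-vc^2/(2\varepsilon)}M^{c,i}_{1/2}\Big)\Big|\mathcal F_s\Big]=\exp\Big(-\sum_i\langle Z_s^i,u_s^{a_i}\rangle\Big)+o(1). \tag{7.4}$$

Let $a_\pm=\pm\delta/\varepsilon$. By (7.4) and (5.1), $\Lambda_t(a_-)\to0$ and $\Lambda_t(a_+)\to\infty$ in probability. So w.h.p. there is a unique $a_t\in(a_-,a_+)$ with $\Lambda_t(a_t)=1$.

### 7.2. Ancestors are regular

**Lemma 7.2 (Regularity).** *In measure with respect to $dt\otimes\mathbf P$ on $[0,1/4]$,*

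$$\big\langle Z_t,u^{a_t}_t\,|1-\kappa(t,\cdot,a_t)|\big\rangle\to0 .$$

*Proof.* The idea is that an irregular ancestor moves more slowly than the front, whereas ancestors have to keep up with it. Let

$$G_t=\int_{a_-}^{a_+}e^{-\Lambda_t(a)}\langle Z_t,y\,\partial_au_t^a\rangle\,da .$$

Since $\int e^{-\Lambda}\partial_a\Lambda\,da\le1$, (7.2) shows that $G_t=o(1)$ uniformly.

Put $B=\int z(e^z-\pi(z))\nu(dz)$, a bounded function of $(t,x,a)$. Then $\mathcal L(uy)=Uuy-uB$. So $g=y\,\partial_au$ satisfies $\mathcal Lg=2Ug-\partial_a(uB)$. By (4.1), the drift of $e^{-\Lambda}\langle Z,g\rangle$ is

$$-e^{-\Lambda}\partial_a\langle Z,uB\rangle+e^{-\Lambda}\Big(\frac\rho{\bar\rho}-1\Big)\big(\langle Z,Uu\rangle\langle Z,g\rangle-2\langle Z,Ug\rangle\big).$$

The second term is exponentially small. Integrate the first by parts in $a$. The boundary terms are bounded by $C\Lambda e^{-\Lambda}$ at $a_\pm$, and so tend to zero in $L^1$. We conclude that

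$$\mathbf E\int_0^{1/4}\!dt\int_{a_-}^{a_+}\partial_a\Lambda_t\,e^{-\Lambda_t}\langle Z_t,uB\rangle\,da\to0. \tag{7.5}$$

We have $\log\pi(z)=\int_0^zq(t,x+\varepsilon z')\,dz'$. At front points $q\le1+o(1)$, so the integrand in $B$ is at least $-o(1)$ for both signs of $z$. Lemma 6.2, with the roles of the two points exchanged, gives more precisely $B\ge|1-\kappa|/C-o(1)$.

By (7.2), (7.5) therefore remains true with $|1-\kappa|$ in place of $B$. Outside a set of $(t,\omega)$ of vanishing measure, there is then an $a$ with $\Lambda_t(a)\in[1,2]$ and $\langle Z_t,u^a|1-\kappa|\rangle=o(1)$. Lemma 6.2 shows first that $a_t-a$ is bounded, and then that the same estimate holds at $a_t$. ∎

**Proposition 7.3 (One step of the coalescent).** *Let $s\in\mathbb R$, and let $\mathcal C\subset(s+1,s+5/4)$ be countable. There are deterministic times $s^\varepsilon\to s$ and $\mathcal F_{s^\varepsilon}$-measurable functions $u\ge0$ of the type with the following property. For marks given up to time $s^\varepsilon$, put*

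$$p_i=\frac{\langle Z^i_{s^\varepsilon},u\rangle}{\langle Z_{s^\varepsilon},u\rangle}.$$

*For each $c\in\mathcal C$, consider the conditional law of the mark frequencies at time $c$, given $\mathcal F_{s^\varepsilon}$. Its weak distance from $\mathcal K_{c-1-s}(p)$ tends to zero in probability.*

*Proof.* Shift the origin so that $s=1/4$. By Lemma 7.2 and a diagonal argument, choose $s^\varepsilon\to1/4$ such that the conclusion of that lemma holds in probability at time $s^\varepsilon$, for every $c\in\mathcal C$. We evaluate everything at this time. Let $u_c$ be the solution for horizon $c$, tuned so that $\langle Z,u_c\rangle=1$. Lemma 6.2 gives, for each $b\in\mathbb R$,

$$\langle Z,|u^{a_{s^\varepsilon}+b}-e^{\theta_s^*b}u_c|\rangle\to0 .$$

Now take $a_i=a_{s^\varepsilon}+\log\lambda_i$ in (7.4). The right-hand side becomes

$$\exp\Big(-\sum_i\lambda_i^{\theta_s^*}\langle Z^i,u_c\rangle\Big)+o(1).$$

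Up to a common factor, the $M_{1/2}^{c,i}$ are thus asymptotically independent stable variables of index $\theta^*_s=e^{-(c-1-s)}$. By Lemma 7.1, the claim holds for horizon $c$ with $u=u_c$.

It remains to show that $\langle Z,|u_{c_1}-u_{c_2}|\rangle\to0$. Passing to an almost surely convergent subsequence, suppose that this quantity is at least $4\eta>0$. Let $R=u_{c_1}/u_{c_2}$. Then $u_{c_1}Z$ gives mass at least $\eta$ to $\{R\ge1+\eta\}$, and $u_{c_2}Z$ gives mass at least $\eta$ to $\{1/R\ge1+\eta\}$.

We can therefore pick front points $x_1$ and $x_2$ from these two sets, with $x_j$ regular for $u_{c_j}$. By symmetry we may assume $x_2<x_1$. But $R(x_2)/R(x_1)\le(1+\eta)^{-2}$, which contradicts Lemma 6.3. ∎

### 7.3. Proof of Theorem 2

We sample $n$ individuals at time $0$. Take times $s_1<\dots<s_m<-1$ whose gaps, including $-1-s_m$, are less than $1/4$. Every finite set of times before $-1$ is contained in such a set.

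Apply Proposition 7.3 at each $s_j$. As horizons we use $s_j+1+\eta$ and $s_{j+1}+1+\eta$ for small rational $\eta$, with the latter replaced by $0$ when $j=m$. At time $s_j^\varepsilon$, give every individual an independent uniform label in $\{1,\dots,n\}$. Its mark is the list of its labels so far. The vector $p^j$ of Proposition 7.3 is then the product of a law $\hat p^j$ for the first $j-1$ labels and the uniform law for the new one.

Let $Y$ be the frequency vector of the first $j-1$ labels at time $s_j+1+\eta$. Proposition 7.3 at $s_j$ and (2.3) give

$$\limsup\mathbf E|Y-\hat p^j|^2\le1-e^{-\eta}.$$

Proposition 7.3 at $s_{j-1}$ shows that $Y$ has, asymptotically, the conditional law $\mathcal K_{s_j-s_{j-1}+\eta}(p^{j-1})$. Let $\eta\to0$. By induction, the laws of the $p^j$ converge. In the limit, $\hat p^j$ arises from $p^{j-1}$ through the kernel $\mathcal K_{s_j-s_{j-1}}$. The mark frequencies at time $0$ arise from $p^m$ through $\mathcal K_{-1-s_m}$.

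By Section 2.3, the labels of the sample therefore have the following limit law. Take $\Pi^{\rm BS}(-1-s_j)$ for $j=1,\dots,m$, and label the blocks of each of these partitions independently and uniformly.

The law of the labels is a linear function of the joint law of the ancestral partitions. This function is injective. Indeed, a labelling whose pattern of equalities is $\varpi'$ has positive probability under a partition $\varpi$ exactly when $\varpi'$ is at least as coarse as $\varpi$, so the map is triangular. Hence the partitions at the times $s_j^\varepsilon$ converge jointly to those of $\Pi^{\rm BS}$.

Ancestral partitions are monotone in time, and the limit is continuous in probability. We may therefore replace $s_j^\varepsilon$ by $s_j$. Letting $s_m\uparrow-1$ shows that w.h.p. no lines merge during the first unit of time. ∎

### 7.4. Proof of Theorem 3

The variance of $Y(s)$ is at most the probability that two individuals at time $s$ have the same ancestor at time $0$. By Theorem 2,

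$$\limsup\mathbf E|Y(s)-p|^2\le1-e^{-(s-1)^+}.$$

This settles the times $s\le1$, and the starting value as $s\downarrow1$.

Let $1<c_1<\dots<c_m$ have gaps less than $1/8$. For small $\eta$, apply Proposition 7.3 at $s_j=c_j-1-\eta$, with horizons $c_j$ and $c_{j+1}$. By (2.3), $Y(c_j)$ is within $O(\sqrt\eta)$ of $p^j$ in $L^2$. The vectors $p^1,\dots,p^j$ are $\mathcal F_{s_j^\varepsilon}$-measurable. Given this $\sigma$-field, $Y(c_{j+1})$ has asymptotically the law $\mathcal K_{c_{j+1}-c_j+\eta}(p^j)$.

Letting $\eta\to0$, every limit of $(Y(c_j))_j$ is a Markov chain with kernels $\mathcal K_{c_{j+1}-c_j}$. Since $c_1$ can be taken arbitrarily close to $1$, the theorem follows. ∎

## Appendix: Notation

- $\gamma,\vartheta,\alpha,\beta$: resampling rate, mutation rate, selection coefficient, law of effects (Section 2.1).
- $\ell,\varphi,\tau$: limit parameter, moment generating function, time scale (Section 3).
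- $\varepsilon,\nu,H,L,v,x_*,\Psi$: rescaled quantities (Section 4.1).
- $Z,\rho,\mathcal L,M^c$: unnormalized process, branching rate, operator, martingales (Section 4.2).
- $\psi,D^k,Q^k$: cumulant function, distance to the edge, strength of the noise (Section 4.3).
- $A,\mathcal R,V_P$: logarithmic mass, occupied points, forecast (Section 5).
- $u,U,X,\Theta,\theta,q,\kappa$: Laplace equation and spine (Section 6.1).
- $\mathcal K_\Delta$: normalized stable kernel (Section 2.3).
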